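\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[totalwidth=450pt,totalheight=650pt]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
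\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{Bost-Connes type systems of higher rank for function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a global function field with $q$ constants. We attach a $C^*$-dynamical system to a central simple $k$-algebra $B$ of degree $n$, a finite set $S$ of places (nonempty if $n\geqslant2$) and an abelian extension $L/k$. For $n=1$ these are the systems of Jacob and of Neshveyev and Rustad. We classify the KMS$_\beta$ states for all $n$ and all real $\beta$. For $\beta>n$ the extremal ones are Gibbs states, and for $n-1<\beta\leqslant n$ there is exactly one. For $0<\beta\leqslant n-1$, states exist only at certain integers, determined by the local indices of $B$, and the extremal ones form an adelic Grassmannian. For $0<\beta\leqslant n$, every extremal state is of type $\III_{q^{-\beta nd}}$, where $d$ is the degree of the constant field of $L$ (type $\III_0$ if $d$ is infinite). Its factor is injective if, and only if, $\beta\geqslant n-1$.
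\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

\paragraph*{Statement of the main results.} Let $k$ be a global function field with constant field $\F_q$. Using rank one Drinfel'd modules, Jacob \cite{Jac} attached to $k$ and a place $\infty$ an analog of the Bost-Connes system \cite{BC}, and proved that it has a phase transition at $\beta=1$. Neshveyev and Rustad \cite{NR} extended his theorem to any finite set of places and any abelian extension, and found the correct type of the high temperature state. In this paper we extend these results to every rank.

Fix a central simple $k$-algebra $B$ of dimension $n^2$, an abelian extension $L/k$, finite or not, and a finite set $S$ of places, which is nonempty if $n\geqslant2$. We will construct a $C^*$-dynamical system $(C_{B,S,L},(\sigma_t))$. For $n=1$ it is the system $(A_{L,S},\sigma)$ of \cite{NR}. If moreover $S=\{\infty\}$ and $L$ is Hayes' field $K$, it is isomorphic to Jacob's system, by \cite[Section 4]{NR}.

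Let $d$ be the degree over $\F_q$ of the constant field of $L$, viewed as a supernatural number. Let $s_\pp$ be the index of $B$ at the place $\pp$, and put
$$\WW_\pp=\{0,s_\pp,2s_\pp,\dots,n-s_\pp\}\cup(n-s_\pp,\infty),\qquad \WW=\bigcap_{\pp\notin S}\WW_\pp .$$
For $B=M_n(k)$ we have $\WW=\{0,1,\dots,n-1\}\cup(n-1,\infty)$. In general $\WW$ is contained in this set and contains $[n-1,\infty)$. We will prove the following.
\begin{enumerate}
\item A KMS$_\beta$ state exists if, and only if, $\beta\in\WW$ (Corollary \ref{exist}).
\item For $\beta>n$, the space of extremal KMS$_\beta$ states is homeomorphic to a space $Z$, which is a principal $\Gal(L/k)$-bundle over the adelic quotient of $B^*$ modulo the center. These states are of type $\I_\infty$, and the partition function is the zeta function of $B$ without the factors at $S$ (Theorem \ref{low}).
\item For $n-1<\beta\leqslant n$, there is exactly one KMS$_\beta$ state (Theorem \ref{unique}).
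\item For $\beta\in\WW\cap\{1,\dots,n-1\}$, the space of extremal KMS$_\beta$ states is homeomorphic to a product $\Gr_\beta$ of local Grassmannians, on which a compact symmetry group acts transitively (Theorem \ref{integer}). The extremal KMS$_0$ states correspond to the characters of a group of divisors (Proposition \ref{zero}).
\item For $0<\beta\leqslant n$, every extremal KMS$_\beta$ state is of type $\III_{q^{-\beta nd}}$ if $d$ is finite, and of type $\III_0$ otherwise. We compute the flow of weights in both cases (Theorem \ref{type}).
\item The factor of an extremal KMS$_\beta$ state with $\beta>0$ is injective if, and only if, $\beta\geqslant n-1$ (Theorem \ref{inj}).
\end{enumerate}
For example, take $B=M_n(k)$, $S=\{\infty\}$ and $L=K$, so that $d$ is the degree $d_\infty$ of $\infty$. Then the type in (5) is $\III_{q^{-\beta nd_\infty}}$, and non-injective factors occur exactly at $\beta=1,\dots,n-2$.

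\paragraph*{Outline.} Section 1 lists the known results that we use. Section 2 constructs the system and reduces the study of its KMS states to that of measures with a scaling property. Section 3 contains three results on the homogeneous space $Z$.

The classification is in Section 4. A scaling measure amounts to an equivariant family of probability measures on $Z$, indexed by adelic matrices $m$, and for $\beta\leqslant n$ we show that this family is constant. When $\beta\leqslant n-1$, the matrix $m$ is singular, and its stabilizer is large enough to force this. When $n-1<\beta\leqslant n$, we compare $m$ with its modification at a random place of large degree. The same two arguments then give the type.

\paragraph*{Literature on Bost-Connes type constructions.} The closest earlier result is that of Neshveyev and Rustad \cite{NR}, which is the case $n=1$ of the statements above. Consani and Marcolli \cite{CsM} considered lattices and Drinfel'd modules of higher rank, within a theory whose coefficients have positive characteristic. Rustad's thesis \cite{Rus}, which we have not been able to consult, contains to our recollection a $\GL_2$ system for function fields. We therefore claim no novelty for $B=M_2(k)$ in the range $\beta>1$.

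Over $\QQ$, the $\GL_2$ system is due to Connes and Marcolli \cite{CM}, and was generalized by Ha and Paugam \cite{HP}. Laca, Larsen and Neshveyev \cite{LLN} classified its KMS$_\beta$ states for $\beta\neq0,1$. They constructed states at $\beta=1$ and conjectured that there are no other extremal ones. They also predicted the picture for $\GL_n$. Shen \cite{Shen} proved it for $\beta\notin\{0,\dots,n-1\}$, and constructed states at these integers without classifying them. Statement (4) is the function field form, in every rank, of the classification left open in these papers. Neshveyev \cite{N1} showed that the $\GL_2$ system over $\QQ$ gives the injective factor of type $\III_1$ for $1<\beta\leqslant2$.

We take from \cite{LLN} the use of scaling measures and of Hecke equidistribution. Lemma \ref{random} is a variant of the asymptotic ratio set argument, which was combined with Hecke operators in \cite{N1}. Proposition \ref{rigid} is of the same kind as results of Mozes \cite{Moz} and Mohammadi \cite{Moh}, and we prove it by Margulis' thickening method. Lemma \ref{decay} uses, for $n\geqslant3$, a standard argument from \cite{HT}. The proof of Theorem \ref{inj} adapts Zimmer's argument that a non-amenable group has no amenable action preserving a probability measure \cite{Zim}.

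\paragraph*{Remarks.} {\bf 1.} We do not treat $S=\emptyset$ when $n\geqslant2$. Non-central stabilizers appear in that case, and the quotient in subsection \ref{groupoid} is no longer a groupoid.

\noindent{\bf 2.} We do not know whether the non-injective factors in (6) depend on $k$ and $B$ other than through their flow of weights.

\paragraph*{Notations.} The letters $\pp,\qq$ denote places of $k$, and $\N\pp=q^{\deg\pp}$. We write $\Prob(T)$ for the set of Borel probability measures on $T$. If a compact group $C$ acts on functions or measures, $P_C$ is the average over $C$. KMS states are required to be invariant under the flow, also when $\beta=0$.

\section{Function fields, central simple algebras, and ergodic theory}

\subsection{Function fields}

Let $\Ad$ be the ad\`ele ring of $k$, let $\deg:\Ad^*\to\ZZ$ be the degree, and let $\rec:\Ad^*/k^*\to\Gal(L/k)$ be the Artin map, which has dense range. A \emph{degree character} of $\Ad^*/k^*$ is one of the form $\omega^{\deg}$. By weak approximation, a character of $\Ad^*/k^*$ is determined by its restrictions to the groups $k_\pp^*$, for $\pp$ outside any given finite set.

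\begin{theo}[Weil; see \cite{Ros}, Chapters 5 and 9]\label{weil}
The number of places of degree $i$ is $q^i/i+O(q^{i/2})$. If $\chi$ is a character of $\Ad^*/k^*$ of finite order which is not a degree character, then $\sum\chi(\pp)=O(q^{i/2})$, where the sum is over the places of degree $i$ at which $\chi$ is unramified.
\end{theo}

\subsection{Central simple algebras}

Write $B_\pp=M_{n_\pp}(D_\pp)$, where $D_\pp$ is a division algebra of index $s_\pp$, so that $n=n_\pp s_\pp$. Let $R_\pp$ be the ring of matrices over the maximal order of $D_\pp$. We choose the identifications so that the ad\`ele ring of $B$ is the restricted product of the $B_\pp$ with respect to the $R_\pp$. Let $\bG$ be its group of units, and put $G_\pp=B_\pp^*$ and $U_\pp=R_\pp^*$. A superscript $1$, as in $\bG^1$, $G^1_\pp$ or $B^1$, denotes the kernel of the reduced norm $\Nrd$.

A place $\pp$ is \emph{good} if $\pp\notin S$ and $s_\pp=1$. All but finitely many places are good. At a good place, $G_\pp=\GL_n(k_\pp)$, and $\varpi$ denotes a uniformizer.

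\begin{theo}\label{classical}
\textup{(1)} The subgroup $\Ad^*B^*$ of $\bG$ is closed and has finite covolume \textup{\cite{Har}}.

\noindent\textup{(2)} The reduced norm maps $G_\pp$ onto $k_\pp^*$, $\bG$ onto $\Ad^*$, and $B^*$ onto $k^*$ \textup{\cite[Chapters X, XI]{Weil}}.

\noindent\textup{(3) (Strong approximation \cite{Pra})} If $\pp$ is good, then $G^1_\pp B^1$ is dense in $\bG^1$.
\end{theo}

The next result combines the spectral decomposition \cite{MW}, the Jacquet-Langlands correspondence \cite{JL}, and Drinfel'd's proof of the Ramanujan-Petersson conjecture \cite{Dri}.

\begin{theo}\label{drinfeld}
Let $n=2$. In the $L^2$-space of $\bG/B^*$ with a given unitary central character, the orthogonal complement of the functions $\chi\circ\Nrd$ is a tempered representation of $G_\pp$, for every good $\pp$.
\end{theo}

Let $\BB$ be the restricted product of the $B_\pp$ over $\pp\notin S$, and put
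$$R=\prod_{\pp\notin S}R_\pp,\qquad G=\BB^*\subset\bG,\qquad U=R^*.$$
The group $G$ is unimodular, and $U$ is a compact open subgroup. For $g\in G$, put $\deg g=\deg\Nrd g$ and $\N g=q^{\deg g}$. By Theorems \ref{weil} and \ref{classical}, $\deg:G\to\ZZ$ is onto. Let $G^0$ be its kernel.

Counting Hermite normal forms gives Hey's formula
\begin{equation}\label{hey}
\zeta_\pp(\beta):=\sum_{U_\pp g\subset G_\pp\cap R_\pp}\N g^{-\beta}=\prod_{i=0}^{n_\pp-1}\left(1-\N\pp^{\,is_\pp-\beta}\right)^{-1}.
\end{equation}
The series converges exactly when $\beta>n-s_\pp$. The product $\zeta_{B,S}(\beta)=\prod_{\pp\notin S}\zeta_\pp(\beta)$ converges for $\beta>n$.

\subsection{Ergodic theory}

A measurable map $\Phi$ between spaces on which a group acts is called \emph{equivariant} if, for each $g$, we have $\Phi(gy)=g\Phi(y)$ for almost all $y$.

\begin{lemma}[see \cite{Zim}, Appendix B]\label{homog}
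Let $J_0$ be a closed subgroup of a second countable locally compact group $J_1$. All nonzero $\sigma$-finite quasi-invariant measures on $J_1/J_0$ are equivalent. If $\Phi$ is an equivariant map from $J_1/J_0$ to a standard Borel $J_1$-space, then there is a point $v$, fixed by $J_0$, such that $\Phi(gJ_0)=gv$ for almost all $g$.
\end{lemma}

\begin{theo}[Howe and Moore \cite{HM}]\label{howe}
In a unitary representation of $\SL_n(k_\pp)$, a vector fixed by a closed noncompact subgroup is fixed by $\SL_n(k_\pp)$.
\end{theo}

Let $\Rel$ be an ergodic nonsingular equivalence relation with countable classes, and let $W^*(\Rel)$ be its factor \cite{FM}. The flow of weights of $W^*(\Rel)$ is the action of $\RR$ on the invariant functions of the Maharam extension of $\Rel$ \cite{CT}. The factor is injective if, and only if, $\Rel$ is amenable \cite{CFW}. An increasing union of relations with measurable transversals is amenable. Finally, $\Rel$ is amenable if, and only if, there are measurable families $(p^i_y)_y$, $i\geqslant1$, where $p^i_y$ is a probability measure on the class of $y$, such that \cite{Kai}
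\begin{equation}\label{reiter}
\norm{p^i_y-p^i_{y'}}_1\xrightarrow{i\to\infty}0\quad\text{for almost all }(y,y')\in\Rel.
\end{equation}

\section{Construction of the $C^*$-dynamical system $(C_{B,S,L},(\sigma_t))$}

\subsection{The space $Z$}

Put
$$J=\Gal(L/k)\times\bG,\qquad \Delta=\{(\rec c,\,c\gamma)\;:\;c\in\Ad^*,\ \gamma\in B^*\},\qquad Z=J/\Delta.$$
The group $\Delta$ is the graph of a continuous morphism from $\Ad^*B^*$ to $\Gal(L/k)$. Hence it is closed, and $Z$ is a principal $\Gal(L/k)$-bundle over $\bG/\Ad^*B^*$. By Theorem \ref{classical} (1), $Z$ carries a $J$-invariant probability measure $\lambda$. Let $\pi$ be the representation of $J$ on $L^1(Z,\lambda)$ and on $L^2(Z,\lambda)$ given by $\pi(g)f=f(g^{-1}\,\cdot\,)$.

Let $Q\subset G$ be the central subgroup of all id\`eles $c$ which are trivial at $S$ and satisfy $\rec c=1$.

\begin{lemma}\label{stab}
The stabilizer in $G$ of any point of $Z$ is $Q$.
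\end{lemma}
\begin{proof}
An element $g\in G$ fixes $(\tau,h)\Delta$ if, and only if, $h^{-1}gh=c\gamma$ for some $\gamma\in B^*$ and $c\in\Ad^*$ with $\rec c=1$. We claim that $\gamma\in k^*$. This is clear if $n=1$. Otherwise, take $\pp\in S$. Then $g_\pp=1$, so $\gamma=c_\pp^{-1}$ is central. Thus the condition says that $g$ is an id\`ele with $\rec g=1$.
\end{proof}

\subsection{The groupoid and the flow}\label{groupoid}

Let $G$ act diagonally on $X=Z\times\BB$, by left multiplication on $\BB$. Put $Y=Z\times R$. Then $X$ is a countable union of translates of $Y$. Define
$$\GG=\{(g,x)\in G\times Y\;:\;gx\in Y\}\,/\,(U\times U),\qquad (u,u')\cdot(g,x)=(ugu'^{-1},u'x).$$
We give the class $[g,x]$ the source $Ux$ and the range $Ugx$, and we set $[g',gx][g,x]=[g'g,x]$.

\begin{lemma}\label{etale}
$\GG$ is a second countable, locally compact, Hausdorff, \'etale groupoid with unit space $U\backslash Y$.
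\end{lemma}
\begin{proof}
In the product formula, $g'$ is determined up to left multiplication by $U$ and right multiplication by the stabilizer of $gx$ in $U$. This stabilizer is central by Lemma \ref{stab}, so the product is well defined. As $U\times U$ is compact, it only remains to show that $\GG$ is \'etale.

Let $[g,x]\in\GG$ and $U_g=U\cap g^{-1}Ug$. The stabilizer of $x$ in $U$ is central, so it lies in $U_g$. By compactness, $x$ has a $U_g$-invariant compact open neighborhood $E\subset Y\cap g^{-1}Y$ such that $uE\cap E=\emptyset$ for all $u\in U\setminus U_g$. After shrinking $E$, the set $gE$ has the same property with respect to $U_{g^{-1}}$. The source and range maps are then homeomorphisms from the open set $[g,E]$ onto $U\backslash UE$ and $U\backslash UgE$.
\end{proof}

\begin{defi}
We let $C_{B,S,L}$ be the maximal $C^*$-algebra of $\GG$, with the flow given on $C_c(\GG)$ by $(\sigma_tf)[g,x]=(\N g)^{it}f[g,x]$.
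\end{defi}

The group $\Gal(L/k)\times\prod_{\pp\in S}G_\pp$ acts on $Z$, and $U$ acts on $\BB$ by right multiplication. Both actions commute with $G$, so they give symmetries of the system.

\paragraph*{Examples.} For $n=1$ we have $Z=\Gal(L/k)$, and $G/U$ is the group of divisors prime to $S$. This gives the definition in \cite[Section 1]{NR}.

Now let $B=M_n(k)$, $S=\{\infty\}$ and $L=K$, and let $\OO$ be the ring of functions regular away from $\infty$. A point of $U\backslash Y$ is an $\OO$-lattice $\Lambda\subset k_\infty^n$ of rank $n$ with an $\OO$-linear map $(k/\OO)^n\to k\Lambda/\Lambda$, up to scalars of sign $1$. After fixing a $k_\infty$-linear embedding of $k_\infty^n$ into $\mathbf{C}_\infty$, such a pair defines a Drinfel'd module of rank $n$ with a possibly degenerate level structure, as in \cite{CsM}. We will not use this description.

\subsection{KMS states and scaling measures}

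\begin{defi}
A measure $\mu$ on a space acted on by $G$, or by a subgroup of $G$, is \emph{$\beta$-scaling} if $\mu(gE)=\N g^{-\beta}\mu(E)$ for all $g$ and all Borel sets $E$. A measure on $X$ (resp. $\BB$) is \emph{normalized} if it gives mass $1$ to $Y$ (resp. $R$).
\end{defi}

Neshveyev's theorem \cite[Theorem 1.3]{N2} says that the KMS$_\beta$ states of $C_{B,S,L}$ correspond bijectively to pairs $(\nu,(\varphi_y)_y)$ of the following kind. First, $\nu$ is a quasi-invariant probability measure on $U\backslash Y$ with Radon-Nikod\'ym cocycle $\N^{-\beta}$. Second, $(\varphi_y)_y$ is a $\nu$-measurable field of states on the $C^*$-algebras of the isotropy groups. Almost everywhere, this field must be invariant under conjugation by $\GG$ and vanish on the elements with $\N\neq1$.

\begin{prop}\label{dict}
The measures $\nu$ above correspond bijectively to the normalized $\beta$-scaling measures $\mu$ on $X$. Suppose that, for $\mu$-almost all $(z,m)$, we have $m_\pp\neq0$ for all $\pp\notin S$. Then the only KMS$_\beta$ state lying over $\mu$ is
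$$\varphi_\mu(f)=\int_Yf[1,x]\,d\mu(x).$$
Its GNS representation generates $W^*(\Rel)$, where $\Rel$ is the orbit relation of $\GG$ on $(U\backslash Y,\nu)$.
\end{prop}
\begin{proof}
Probability measures $\nu$ on $U\backslash Y$ correspond to $U$-invariant probability measures $\mu$ on $Y$. Let $g$ and $E$ be as in the proof of Lemma \ref{etale}, and let $E'\subset E$ be Borel and $U_g$-invariant. The source and range of $[g,E']$ have measures $[U:U_g]\,\mu(E')$ and $[U:U_{g^{-1}}]\,\mu(gE')$. The two indices are equal because $G$ is unimodular. So the condition on $\nu$ says that $\mu(gE')=\N g^{-\beta}\mu(E')$ for all such sets.

Both sides are $U_g$-invariant measures in $E'$. The equality therefore holds for all Borel sets $E'\subset Y\cap g^{-1}Y$. Such a measure extends uniquely to a $\beta$-scaling measure on $X$, by cutting $X$ into countably many translates of subsets of $Y$ (cf. \cite[Lemma 2.2]{LLN}).

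If all $m_\pp$ are nonzero, no nontrivial central element fixes $m$. By Lemma \ref{stab}, the isotropy at $U(z,m)$ is then trivial. This gives the last two assertions.
\end{proof}

\section{The action of $G$ on $Z$}

\subsection{The abelian quotient}

By Theorem \ref{classical} (2), the reduced norm identifies $\Gamma=J/\bG^1\Delta$ with the quotient of $\Gal(L/k)\times\Ad^*/k^*$ by $\{(\rec c,c^n):c\in\Ad^*\}$. Since $\Ad^*/k^*$ is the product of $\ZZ$ and a compact group, this subgroup is closed and cocompact. Thus $\Gamma$ is a compact abelian group.

The characters of $\Gamma$ correspond to the characters $\chi$ of $\Ad^*/k^*$ such that $\chi^n$ comes from a character of $\Gal(L/k)$. These have finite order. We view $L^2(\Gamma)$ as a subspace of $L^2(Z,\lambda)$, so that $\chi(gz)=\chi(\Nrd g)\chi(z)$ for $g\in G$.

A degree character $\omega^{\deg}$ is a character of $\Gamma$ exactly when the order of $\omega^n$ divides $d$, that is, when the order of $\omega$ divides $nd$. Dually, we obtain a map
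\begin{equation}\label{delta}
\delta:Z\to\Xi:=\varprojlim_{j\mid nd}\ZZ/j\ZZ,\qquad \delta(gz)=\delta(z)+\deg g,
\end{equation}
which sends $\lambda$ to the Haar measure. Let $\Pi$ be the projection of $L^2(Z,\lambda)$ onto the closed span $L^2(\Xi)$ of the degree characters.

\begin{lemma}\label{ab}
\textup{(1)} If $v\in L^2(Z,\lambda)$ is fixed by $G^1_\pp$ for one good $\pp$, then $v\in L^2(\Gamma)$.

\noindent\textup{(2)} If $\nu\in\Prob(Z)$ is fixed by $G_\pp$ for all good $\pp$, then $\nu=\lambda$.
\end{lemma}
\begin{proof}
Let $C$ be a compact open subgroup of $J$. Its orbits in $Z$ are open. So $P_Cv$ is a locally constant function $f$, and $P_C\nu=f\lambda$ for a locally constant function $f$. As $G_\pp^1$ and $G_\pp$ are normal in $J$, the function $f$ inherits the assumed invariance.

For $h\in J$, the set $G^1_\pp h\Delta=hG^1_\pp\Delta$ is dense in $h\bG^1\Delta$ by strong approximation. Hence $f$ is a function on $\Gamma$. In case (2), the groups $G_\pp$ generate a dense subgroup of $\Gamma$ by weak approximation, so $f=1$. Both claims follow by letting $C$ shrink to $\{1\}$.
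\end{proof}

\subsection{Measures invariant under the stabilizer of a singular matrix}

\begin{prop}\label{rigid}
Let $\pp$ be good and $1\leqslant r\leqslant n-1$. Let $H_\pp\subset\GL_n(k_\pp)$ be the subgroup fixing the first $r$ basis vectors. Then every $H_\pp$-invariant $\nu\in\Prob(Z)$ is $G_\pp$-invariant.
\end{prop}
\begin{proof}
As $G_\pp=G^1_\pp H_\pp$, it suffices to prove invariance under $G^1_\pp$. Write $J=G_\pp\times J'$. The measure $\nu$ is a weak limit of its averages over compact open subgroups of $J'$, and these averages are $H_\pp$-invariant. So we may assume that $\nu$ is fixed by such a subgroup.

Use blocks of sizes $r$ and $n-r$. Let $V^+$ and $V^-$ be the upper and lower block unipotent groups, let $M$ be the block diagonal group, and let $a=\diag(1_r,\varpi1_{n-r})$. Then $H_\pp$ contains $V^+$ and $a$. Moreover $a$ commutes with $M$, and $a^iva^{-i}\to1$ as $i\to+\infty$ for $v\in V^-$.

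For $j\geqslant1$, the principal congruence subgroup of level $\pp^j$ factors as $V^-_jM_jV^+_j$, where the factors are its intersections with $V^-$, $M$ and $V^+$. Its Haar measure is the product of their Haar measures. As $\nu$ is $V^+$-invariant, its average over this subgroup is $P_{V_j^-}P_{M_j}\nu$. This measure is fixed by an open subgroup of $J$, so it equals $f\lambda$ with $f\in L^1(Z,\lambda)$. Since $a\nu=\nu$, we get
$$(\pi(a)^if)\,\lambda=P_{a^iV^-_ja^{-i}}\,P_{M_j}\nu\ \xrightarrow{i\to+\infty}\ P_{M_j}\nu\quad\text{weakly}.$$
By the mean ergodic theorem, the Ces\`aro means of $\pi(a)^if$ converge in $L^1$ to an $a$-invariant function $f'$. Hence $P_{M_j}\nu=f'\lambda$.

For $v\in V^\pm$, the number $\norm{\pi(v)f'-f'}_1$ equals $\norm{\pi(a^iva^{-i})f'-f'}_1$ for all $i\in\ZZ$. Letting $i\to\mp\infty$ shows that it is zero. The groups $V^\pm$ generate $G^1_\pp$, so $P_{M_j}\nu$ is $G^1_\pp$-invariant. It remains to let $j\to\infty$.
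\end{proof}

\subsection{Hecke operators}

For good $\pp$, put $a_\pp=\diag(\varpi,1,\dots,1)$ and $C_\pp=U_\pp a_\pp U_\pp$. The set $C_\pp\subset R_\pp$ consists of $1+\N\pp+\dots+\N\pp^{n-1}$ cosets of $U_\pp$, and its elements have degree $\deg\pp$. Give it the normalized Haar measure, and put
$$T_\pp=\int_{C_\pp}\pi(g)\,dg=P_{U_\pp}\pi(a_\pp)P_{U_\pp}.$$

\begin{lemma}\label{decay}
On the orthogonal complement $L^2_0$ of $L^2(\Gamma)$ in $L^2(Z,\lambda)$, we have $\norm{T_\pp}\leqslant2\N\pp^{-1/2}$.
\end{lemma}
\begin{proof}
For $n=1$ we have $L^2_0=0$. For $n=2$, decompose $L^2(Z,\lambda)$ under the compact group $\Gal(L/k)$. Each summand is a space as in Theorem \ref{drinfeld}. In a tempered representation, $T_\pp$ has norm at most $2\N\pp^{1/2}/(\N\pp+1)$.

Let $n\geqslant3$. Let $V\simeq k_\pp^2$ be the group of matrices $1+xE_{13}+yE_{23}$. It is normalized by the upper left copy of $\GL_2(k_\pp)$, which contains $a_\pp$. By Theorem \ref{howe} and Lemma \ref{ab} (1), $V$ fixes no nonzero vector of $L^2_0$. So the spectral measure of $V$ on $L^2_0$ lives on $\widehat V\setminus\{0\}$. It induces a $\GL_2(k_\pp)$-equivariant projection-valued measure $E$ on the projective line of $\widehat V$.

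This line is the disjoint union of $\N\pp+1$ residue discs, which $U_\pp\cap\GL_2(k_\pp)$ permutes transitively. Hence $\norm{E(\Omega)v}^2=1/(\N\pp+1)$ for every such disc $\Omega$ and every $U_\pp$-fixed unit vector $v$. The element $a_\pp$ maps the complement of one disc $\Omega_1$ onto another disc $\Omega_2$. So, for $U_\pp$-fixed unit vectors $v,w\in L^2_0$,
$$|\langle\pi(a_\pp)v,w\rangle|=|\langle\pi(a_\pp)E(\Omega_1)v,w\rangle+\langle\pi(a_\pp)v,E(\Omega_2)w\rangle|\leqslant\frac{2}{\sqrt{\N\pp+1}}.\qedhere$$
\end{proof}

For large $i$, let $\Theta_i$ be the mean of the $T_\pp$ over the good places of degree $i$. For large $j$, define a probability distribution on the integers $i$ with $j\leqslant i\leqslant j^2$ by
\begin{equation}\label{weights}
w_{j,i}=\frac1{i\,h_j},\qquad\text{where}\quad h_j=\sum_{i=j}^{j^2}\frac1i\ \xrightarrow{j\to\infty}\ \infty.
\end{equation}

\begin{prop}\label{equi}
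Let $j\to\infty$.

\noindent\textup{(1)} For $f\in L^1(Z,\lambda)$, we have $\sum_iw_{j,i}\Theta_if\to\int f\,d\lambda$ in $L^1$.

\noindent\textup{(2)} For $f\in L^2(Z,\lambda)$, we have $\sum_iw_{j,i}\Theta_i\Theta_i^*f\to\Pi f$ in $L^2$.
\end{prop}
\begin{proof}
All these operators are contractions of $L^1$ and of $L^2$. So it suffices to prove convergence in $L^2$ when $f\in L^2_0$ and when $f$ is a character $\chi$ of $\Gamma$. On $L^2_0$, we have $\norm{\Theta_i}\to0$ by Lemma \ref{decay}.

If $\chi$ is unramified at $\pp$, then $T_\pp\chi=\overline{\chi(\pp)}\chi$. If $\chi$ is not a degree character, the eigenvalue of $\Theta_i$ at $\chi$ therefore tends to $0$, by Theorem \ref{weil}. If $\chi=\omega^{\deg}$, the eigenvalue is $\omega^{-i}$. This proves (2). It also proves (1), since partial summation gives $\sum_iw_{j,i}\omega^{-i}\to0$ for $\omega\neq1$.
\end{proof}

\section{KMS$_\beta$ equilibrium states of $(C_{B,S,L},(\sigma_t))$}

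\subsection{The temperatures at which KMS$_\beta$ states exist}

Let $\pp\notin S$. We view the elements of $B_\pp$ as endomorphisms of the right $D_\pp$-vector space $D_\pp^{n_\pp}$. For $0\leqslant j\leqslant n_\pp$, let $e^j_\pp=\diag(1_j,0)$ and $I^j_\pp=G_\pp e^j_\pp$. This orbit consists of the matrices whose first $j$ columns are independent and whose other columns vanish.

\begin{lemma}\label{local}
The orbit $I^j_\pp$ carries a nonzero $\beta$-scaling measure which is finite on $I^j_\pp\cap R_\pp$ in exactly two cases: $j<n_\pp$ and $\beta=js_\pp$, or $j=n_\pp$ and $\beta>n-s_\pp$. This measure is unique up to a scalar.
\end{lemma}
\begin{proof}
If $j=n_\pp$, the orbit is $G_\pp$, and the measure must be a multiple of $\N g^{-\beta}dg$. The claim follows from equation (\ref{hey}).

Let $j<n_\pp$. The module of $g\in G_\pp$ acting on $D_\pp^{n_\pp}$ is $\N g^{-s_\pp}$. So the additive Haar measure on $n_\pp\times j$ matrices is $js_\pp$-scaling, and it is carried by $I^j_\pp$. By Lemma \ref{homog}, a nonzero $\beta$-scaling measure has a positive density $f$ with respect to it, and $f(gy)=\N g^{js_\pp-\beta}f(y)$. By the same lemma, $\N^{js_\pp-\beta}$ is trivial on the stabilizer of $e^j_\pp$. This stabilizer contains elements with $\N g\neq1$. Hence $\beta=js_\pp$, and $f$ is constant.
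\end{proof}

Thus a suitable $j$ exists if, and only if, $\beta\in\WW_\pp$, and then it is unique. For $\beta\in\WW$, we call it $j_\pp$, and we write $e_\pp$ and $I_\pp$ for $e_\pp^{j_\pp}$ and $I_\pp^{j_\pp}$. Let $\mu_{\beta,\pp}$ be the measure of Lemma \ref{local} which gives mass $1$ to $R_\pp$, and let
$$\mu_\beta=\bigotimes_{\pp\notin S}\mu_{\beta,\pp}$$
be the restricted product measure on $\BB$. It is normalized and $\beta$-scaling.

Let $\Gr_\beta$ be the product, over $\pp\notin S$, of the Grassmannians of subspaces of codimension $j_\pp$ in $D_\pp^{n_\pp}$. The compact group $U$ acts transitively on it. It is a single point if $\beta>n-1$ or $\beta=0$.

For each subspace $W_\pp$ of codimension $j$, choose in a Borel way $u(W_\pp)\in U_\pp$ which maps $\ker e^j_\pp$ onto $W_\pp$. A matrix $m_\pp\in B_\pp$ of rank $j$ can then be written uniquely as
\begin{equation}\label{coord}
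m_\pp=y_\pp\,u(W_\pp)^{-1},\qquad W_\pp=\ker m_\pp,\quad y_\pp\in I^j_\pp.
\end{equation}
In these coordinates $G_\pp$ acts only on $y_\pp$, and $m_\pp\in R_\pp$ if, and only if, $y_\pp\in R_\pp$. For $W\in\Gr_\beta$, let $\mu_{\beta,W}$ be the image of $\mu_\beta$ under right multiplication by $(u(W_\pp)^{-1})_\pp$.

\begin{prop}\label{finite}
There is no normalized $\beta$-scaling measure on $\BB$ if $\beta\notin\WW$. If $\beta\in\WW$, then $\kappa\mapsto\int\mu_{\beta,W}\,d\kappa(W)$ is a bijection from $\Prob(\Gr_\beta)$ onto the set of such measures.
\end{prop}
\begin{proof}
Let $\mu$ be such a measure. Fix $\pp$ and $j$. Restrict $\mu$ to the set where $m_\pp$ has rank $j$ and $m_\qq\in R_\qq$ for all $\qq\neq\pp$, and take the image under $m\mapsto y_\pp$. Lemma \ref{local} applies to the resulting measure on $I^j_\pp$. As $\mu(R)=1$, it follows that $\beta\in\WW_\pp$, and that $m_\pp$ has rank $j_\pp$ almost everywhere on $R$. By scaling, this holds almost everywhere on $\BB$.

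Let $\kappa$ be the image of $\mu|_R$ under $m\mapsto(\ker m_\pp)_\pp$. Let $\Omega\subset\Gr_\beta$ be Borel, and let $F$ be a finite set of places outside $S$. Restrict $\mu$ to the set where $(\ker m_\pp)_\pp\in\Omega$ and $m_\qq\in R_\qq$ for $\qq\notin F$. The image of this measure on $\prod_{\pp\in F}I_\pp$ is $\beta$-scaling under $\prod_{\pp\in F}G_\pp$. By Lemma \ref{homog}, it is a multiple of $\bigotimes_{\pp\in F}\mu_{\beta,\pp}$, and the constant is $\kappa(\Omega)$.

Hence $\mu=\int\mu_{\beta,W}\,d\kappa(W)$ on $R$, and so on $\BB$. Conversely, each such integral is normalized and $\beta$-scaling, and it determines $\kappa$.
\end{proof}

In particular, $\mu_{\beta,W}$ does not depend on the choice of the $u(W_\pp)$, and right multiplication by $u^{-1}$, for $u\in U$, sends $\mu_{\beta,W}$ to $\mu_{\beta,uW}$.

\begin{coro}\label{exist}
KMS$_\beta$ states exist if, and only if, $\beta\in\WW$. For $\beta\neq0$, the map $\mu\mapsto\varphi_\mu$ is an affine bijection from the normalized $\beta$-scaling measures on $X$ onto the KMS$_\beta$ states.
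\end{coro}
\begin{proof}
The image on $\BB$ of a normalized $\beta$-scaling measure on $X$ is normalized and $\beta$-scaling, so $\beta\in\WW$. Conversely, for $\beta\in\WW$, the measure $\lambda\otimes\mu_\beta$ gives a KMS$_\beta$ state. If $\beta\neq0$, all $j_\pp$ are positive, so the second part of Proposition \ref{dict} applies.
\end{proof}

\subsection{Extremal KMS$_\beta$ states for $\beta>n$}

For $z\in Z$, the fiber of the source map above $U(z,1)$ is $U\backslash(G\cap R)$. Let $\pi_z$ be the regular representation of $C_{B,S,L}$ on $\ell^2(U\backslash(G\cap R))$. Let $\mathbf H$ be the operator of multiplication by $\log\N g$ on this space.

\begin{theo}\label{low}
Let $\beta>n$. Then $\Tr e^{-\beta\mathbf H}=\zeta_{B,S}(\beta)$, and the formula
$$\varphi_{\beta,z}(f)=\zeta_{B,S}(\beta)^{-1}\Tr\left(\pi_z(f)e^{-\beta\mathbf H}\right)$$
defines a homeomorphism $z\mapsto\varphi_{\beta,z}$ from $Z$ onto the space of extremal KMS$_\beta$ states. These states are of type $\I_\infty$. Every KMS$_\beta$ state is their barycenter for a unique probability measure on $Z$.
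\end{theo}
\begin{proof}
The first assertion is the definition of $\zeta_{B,S}$. We have $\mu_{\beta,\pp}(U_\pp)=\zeta_\pp(\beta)^{-1}$, and the product of these numbers is positive. By the Borel-Cantelli lemma, $\mu_\beta$ is carried by $G$. By Proposition \ref{finite}, every normalized $\beta$-scaling measure $\mu$ on $X$ is then carried by $Z\times G$.

In the coordinates $(g^{-1}z,g)$ on $Z\times G$, the group $G$ acts on the second factor only. So $\mu$ is the image of $\nu\otimes\zeta_{B,S}(\beta)^{-1}\N g^{-\beta}dg$ under $(z,g)\mapsto(gz,g)$, for a unique $\nu\in\Prob(Z)$. Here $dg$ gives mass $1$ to $U$. Every $\nu$ occurs, and the Dirac measure at $z$ gives $\varphi_{\beta,z}$. The corresponding measure on $U\backslash Y$ is carried by one infinite orbit, so the factor is of type $\I_\infty$.

The map $z\mapsto\varphi_{\beta,z}$ is continuous by dominated convergence. Let $f\in C_c(Z)$ be locally constant. For a finite set $F$ of places outside $S$, put $f_F(z,m)=f(m_F^{-1}z)$ if $m_F=(m_\pp)_{\pp\in F}$ lies in $\prod_{\pp\in F}U_\pp$, and $f_F(z,m)=0$ otherwise. For large $F$ we have $f_F\in C_c(U\backslash Y)$, and
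$$\left|\zeta_{B,S}(\beta)\varphi_{\beta,z}(f_F)-f(z)\right|\leqslant\norm{f}_\infty\Big(\prod_{\pp\notin S\cup F}\zeta_\pp(\beta)-1\Big).$$
So $f(z)$ is a uniform limit of continuous functions of $\varphi_{\beta,z}$. Hence the inverse map is continuous.
\end{proof}

\subsection{Unicity of the KMS$_\beta$ state for $n-1<\beta\leqslant n$}

\begin{lemma}\label{random}
Let $n-1<\beta\leqslant n$. For each large $j$, let $g_j$ be a random element of $G$, obtained by choosing a good place $\pp$ with probability $w_j(\pp)$ and then a uniformly distributed element of $C_\pp$. Suppose that $w_j(\pp)=0$ for $\deg\pp<j$, and that $w_j(\pp)\leqslant A/\N\pp$ for a constant $A$. Then every bounded measurable map $c$ from $R$ to a separable Banach space satisfies
$$\EE\int_R\norm{c(g_jm)-c(m)}\,d\mu_\beta(m)\xrightarrow{j\to\infty}0.$$
\end{lemma}
\begin{proof}
Since $\beta\leqslant n$, we have
$$\varepsilon_\pp:=\frac{\mu_{\beta,\pp}(C_\pp)}{\mu_{\beta,\pp}(U_\pp)}=(1+\N\pp+\dots+\N\pp^{n-1})\,\N\pp^{-\beta}\geqslant\N\pp^{-1}.$$
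Since $\beta>n-1$, the number $\mu_{\beta,\pp}(U_\pp)=\zeta_\pp(\beta)^{-1}$ tends to $1$ as $\deg\pp\to\infty$.

Let $m$ have law $\mu_\beta|_R$ and be independent of $g_j$. The event that $m_\pp\in U_\pp$ at the chosen place $\pp$ has probability $1-o(1)$. Given $\pp$ and this event, the $\pp$-component of $g_jm$ is uniform on $C_\pp$, and the other components are unchanged. So the law of $g_jm$, restricted to this event, has density
$$\rho_j(m)=\sum_\pp w_j(\pp)\,\varepsilon_\pp^{-1}\,1_{m_\pp\in C_\pp}$$
with respect to $\mu_\beta$. The events $m_\pp\in C_\pp$ are independent, and have probability at most $\varepsilon_\pp$. Hence
$$\int_R\rho_j^2\,d\mu_\beta\leqslant1+\sum_\pp w_j(\pp)^2\varepsilon_\pp^{-1}\leqslant1+A.$$

Let $c'$ be a bounded measurable map depending on finitely many components. Then $c'(g_jm)=c'(m)$ for large $j$. By the Cauchy-Schwarz inequality, the upper limit of the quantity in the lemma is at most $(1+\sqrt{1+A})\norm{c-c'}_{L^2(R)}$. This can be made arbitrarily small.
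\end{proof}

We will apply this lemma to the following choice. Pick $i$ with the probability $w_{j,i}$ of equation (\ref{weights}), and then pick $\pp$ uniformly among the good places of degree $i$. The hypotheses hold by Theorem \ref{weil}. They also hold if we use the good places of degree $i+1$ instead.

\begin{theo}\label{unique}
For $n-1<\beta\leqslant n$, the only KMS$_\beta$ state is the one defined by $\lambda\otimes\mu_\beta$.
\end{theo}
\begin{proof}
Let $\mu$ be a normalized $\beta$-scaling measure on $X$. Its image on $\BB$ is $\mu_\beta$, by Proposition \ref{finite}. Disintegrate $\mu=\int\Phi(m)\otimes\delta_m\,d\mu_\beta(m)$ with $\Phi(m)\in\Prob(Z)$. The measures $\mu$ and $\mu_\beta$ scale by the same factors, so the unicity of disintegration shows that $\Phi$ is $G$-equivariant.

Let $C$ be a compact open subgroup of $J$ of the form $C'\times\prod_{\pp\notin F}U_\pp$. Here $F$ is a finite set containing all places which are not good, and $C'$ is a subgroup of $\Gal(L/k)\times\prod_{\pp\in F}G_\pp$. Such subgroups form a basis of neighborhoods of $1$. Write $P_C\Phi(m)=\Psi(m)\lambda$, where $\Psi(m)\in L^1(Z,\lambda)$ is a probability density.

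For $\pp\notin F$, the operators $T_\pp$ and $P_C$ commute. So, for almost all $m$,
$$\int_{C_\pp}\Psi(gm)\,dg=T_\pp\Psi(m).$$
Applying Lemma \ref{random} to $\Psi$, we get
$$\int_R\Big\Vert\sum_iw_{j,i}\Theta_i\Psi(m)-\Psi(m)\Big\Vert_1\,d\mu_\beta(m)\xrightarrow{j\to\infty}0.$$
By Proposition \ref{equi} (1), the integrand converges to $\norm{1-\Psi(m)}_1$. Thus $P_C\Phi(m)=\lambda$ for almost all $m\in R$. Letting $C$ shrink along a sequence gives $\Phi(m)=\lambda$. So $\mu=\lambda\otimes\mu_\beta$ on $Y$, and hence on $X$.
\end{proof}

\subsection{Extremal KMS$_\beta$ states for $\beta\leqslant n-1$}

For $\beta\in\WW$ and $W\in\Gr_\beta$, let $\varphi_{\beta,W}$ be the state defined by $\lambda\otimes\mu_{\beta,W}$.

\begin{theo}\label{integer}
Let $\beta\in\WW\cap\{1,\dots,n-1\}$. Every KMS$_\beta$ state equals $\int\varphi_{\beta,W}\,d\kappa(W)$ for a unique $\kappa\in\Prob(\Gr_\beta)$. The map $W\mapsto\varphi_{\beta,W}$ is a $U$-equivariant homeomorphism from $\Gr_\beta$ onto the space of extremal KMS$_\beta$ states.
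\end{theo}
\begin{proof}
Let $\mu$ be a normalized $\beta$-scaling measure on $X$. Fix a good place $\pp$, so that $j_\pp=\beta$. By equation (\ref{coord}), almost every $m$ is described by $y_\pp\in I_\pp$ and by $\xi=(W_\pp,(m_\qq)_{\qq\neq\pp})$, and $G_\pp$ fixes $\xi$.

Let $\Omega$ be a Borel set of values of $\xi$ with $m_\qq\in R_\qq$ for all $\qq\neq\pp$. Restrict $\mu$ to the set $\{\xi\in\Omega\}$, and let $\mu^\Omega$ be its image on $Z\times I_\pp$. This measure is $\beta$-scaling under $G_\pp$, and its image on $I_\pp$ is a multiple of $\mu_{\beta,\pp}$.

If $\mu^\Omega\neq0$, its disintegration is a $G_\pp$-equivariant map $I_\pp\to\Prob(Z)$. By Lemma \ref{homog}, this map is $ge_\pp\mapsto g\nu$, where $\nu$ is fixed by the stabilizer of $e_\pp$. That stabilizer is the group $H_\pp$ of Proposition \ref{rigid}, with $r=\beta$. So $\nu$ is $G_\pp$-invariant, and $\mu^\Omega$ is a multiple of $\nu\otimes\mu_{\beta,\pp}$.

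It follows that the finite measure $\mu(\,\cdot\times E)$ on $Z$ is $G_\pp$-invariant whenever $E\subset R$ is a rectangle in the coordinates $(y_\pp,\xi)$. By a monotone class argument, this holds for every Borel set $E\subset R$. As $\pp$ was any good place, Lemma \ref{ab} (2) shows that $\mu(\,\cdot\times E)$ is a multiple of $\lambda$. Thus $\mu$ is the product of $\lambda$ and a normalized $\beta$-scaling measure on $\BB$. Proposition \ref{finite} and Corollary \ref{exist} now give the first assertion.

The map $W\mapsto\varphi_{\beta,W}$ is therefore a bijection onto the extremal states. It is equivariant under $U$, which acts continuously on $C_{B,S,L}$ and transitively on $\Gr_\beta$. So it is continuous, and it is a homeomorphism by compactness.
\end{proof}

The case $\beta=0$ is handled as in \cite[Proposition 1.2]{NR}. The group $Q/(Q\cap U)$ is a group of divisors. Let $\Lambda_0$ be its subgroup of elements of degree zero.

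\begin{prop}\label{zero}
The KMS$_0$ states correspond bijectively to the states of $C^*(\Lambda_0)$. The extremal ones correspond to the characters of $\Lambda_0$.
\end{prop}
\begin{proof}
By Proposition \ref{finite}, a normalized $0$-scaling measure is carried by $Z\times\{0\}$. By Lemma \ref{ab} (2), it equals $\lambda$ and is ergodic. By Lemma \ref{stab}, the isotropy group at each point $U(z,0)$ is $Q/(Q\cap U)$. Conjugation by $\GG$ acts trivially on it, because $Q$ is central. So the fields of states in Neshveyev's theorem are constant. They are the states of $C^*(Q/(Q\cap U))$ which vanish outside $\Lambda_0$, and these are the extensions by zero of the states of $C^*(\Lambda_0)$.
\end{proof}

\subsection{The type of the extremal KMS$_\beta$ states for $0<\beta\leqslant n$}

In the rest of the paper, $\beta\in\WW$ and $0<\beta\leqslant n$. By Theorems \ref{unique} and \ref{integer}, every extremal KMS$_\beta$ state is conjugate under $U$ to the one defined by $\lambda\otimes\mu_\beta$. They all generate isomorphic factors, so we only study the factor $M_\beta=W^*(\Rel)$ of this measure.

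Suppose for a moment that $\beta\leqslant n-1$. Let $e=(e_\pp)_\pp\in R$, and let $H$ be its stabilizer in $G$. For good $\pp$, the set $U_\pp e_\pp$ consists of the integral $n\times\beta$ matrices whose reduction has rank $\beta$. Hence
$$\mu_{\beta,\pp}(U_\pp e_\pp)=\prod_{i=n-\beta+1}^n(1-\N\pp^{-i}).$$
Every $i$ here is at least $2$, and $\sum_\pp\N\pp^{-2}<\infty$. Therefore
\begin{equation}\label{orbit}
\mu_\beta(Ue)>0\quad\text{and}\quad\mu_\beta(\BB\setminus Ge)=0\qquad(\beta\leqslant n-1).
\end{equation}

\begin{prop}\label{degzero}
The $G^0$-invariant elements of $L^\infty(X,\lambda\otimes\mu_\beta)$ are exactly the functions of $\delta(z)$.
\end{prop}
\begin{proof}
Functions of $\delta(z)$ are invariant by equation (\ref{delta}). Conversely, let $f$ be invariant, and put $\Phi(m)=f(\,\cdot\,,m)$. Then $\Phi:\BB\to L^2(Z,\lambda)$ is bounded and $G^0$-equivariant. We must show that $\Phi$ is constant, with value in $L^2(\Xi)$.

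\emph{The case $\beta\leqslant n-1$.} For every good $\pp$, we have $\Nrd(H\cap G_\pp)=k_\pp^*$. In particular $\deg H=\ZZ$, so $G^0e=Ge$. By equation (\ref{orbit}) and Lemma \ref{homog}, we have $\Phi(ge)=\pi(g)v$ for almost all $g\in G^0$, where $v$ is fixed by $H\cap G^0$.

At a good place $\pp$, the group $H\cap G^0$ contains the noncompact subgroup $V^+$ of $G^1_\pp$. By Theorem \ref{howe} and Lemma \ref{ab} (1), $v\in L^2(\Gamma)$. A character $\chi$ occurring in $v$ is trivial on $\Nrd(H\cap G^0)$. This group contains all id\`eles of degree zero with finitely many nontrivial components, all at good places. So $\chi$ agrees with a degree character on $k_\pp^*$ for every good $\pp$. By weak approximation, $\chi$ is a degree character. Thus $v\in L^2(\Xi)$. In particular $G^0$ fixes $v$, and $\Phi$ is constant.

\emph{The case $\beta>n-1$.} Choose $i$ with probability $w_{j,i}$. Given $i$, choose independently two good places $\pp,\pp'$ of degree $i$, and elements $g\in C_\pp$, $g'\in C_{\pp'}$, all uniformly. Then $g'g^{-1}\in G^0$, so $\Phi(g'm)=\pi(g'g^{-1})\Phi(gm)$ almost surely. Hence
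$$\norm{\pi(g'g^{-1})\Phi(m)-\Phi(m)}_2\leqslant\norm{\Phi(gm)-\Phi(m)}_2+\norm{\Phi(g'm)-\Phi(m)}_2.$$
Take the expectation and integrate over $R$. By Lemma \ref{random}, the right side tends to $0$ as $j\to\infty$. On the other hand,
$$\EE\,\pi(g'g^{-1})=\sum_iw_{j,i}\Theta_i\Theta_i^*,$$
which converges strongly to $\Pi$ by Proposition \ref{equi} (2). So $\Phi(m)\in L^2(\Xi)$ for almost all $m\in R$. The translates of $f$ by $G$ are also $G^0$-invariant, and $G$ preserves $L^2(\Xi)$. So the same holds for almost all $m\in\BB$.

As $G^0$ acts trivially on $L^2(\Xi)$, the map $\Phi$ is now $G^0$-invariant. It remains to show that every $G^0$-invariant $c\in L^\infty(\BB,\mu_\beta)$ is constant. Fix $t\in G$ of degree $1$. Choose $g$ and $g'$ as above, but with $\pp'$ of degree $i+1$. Then $g'\in G^0tg$, so $c(g'm)=c(tgm)$ almost surely. Lemma \ref{random}, applied to $c$ and to $c\circ t$, gives $c=c\circ t$ on $R$. Applying this to the translates of $c$, and using that $G/G^0$ is abelian, we get $c=c\circ t$ on $\BB$.

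Thus $c$ is $G$-invariant. We may assume $c\geqslant0$. Then $c\mu_\beta$ is $\beta$-scaling, so it is a multiple of $\mu_\beta$ by Proposition \ref{finite}. Hence $c$ is constant.
\end{proof}

\begin{theo}\label{type}
The flow of weights of $M_\beta$ is the translation flow of $\RR$ on the compact group
$$(\Xi\times\RR)\,/\,\ZZ\cdot(1,\beta\log q),\qquad\Xi=\varprojlim_{j\mid nd}\ZZ/j\ZZ.$$
In particular, $M_\beta$ is of type $\III_{q^{-\beta nd}}$ if $d$ is finite, and of type $\III_0$ if $d$ is infinite.
\end{theo}
\begin{proof}
The translates of $Y$ cover $X$. So the invariant functions of the Maharam extension of $\Rel$ are the restrictions of the functions on $X\times\RR$ which are invariant under
$$g\cdot(x,s)=(gx,\ s+\beta\log q\cdot\deg g),\qquad g\in G.$$
The subgroup $G^0$ acts trivially on $\RR$. By Proposition \ref{degzero}, such a function is therefore a function of $(\delta(z),s)$. By equation (\ref{delta}), an element of degree $1$ acts on $\Xi\times\RR$ as the translation by $(1,\beta\log q)$. This gives the flow.

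If $d$ is finite, the flow is transitive, with period $nd\beta\log q$. If $d$ is infinite, it is ergodic and all its orbits are null sets.
\end{proof}

\subsection{Injectivity}

\begin{theo}\label{inj}
The factor $M_\beta$ is injective if, and only if, $\beta\geqslant n-1$.
\end{theo}
\begin{proof}
First let $\beta>n-1$. For a finite set $F$ of places outside $S$, let $\Rel_F\subset\Rel$ be the subrelation given by the $g\in G$ with $g_\pp\in U_\pp$ for all $\pp\notin F$. Almost surely, $m_\pp\in G_\pp$ for all $\pp\in F$. So almost every $\Rel_F$-class contains exactly one point $U(z,m)$ with $m_\pp\in U_\pp$ for all $\pp\in F$. As $\Rel$ is the increasing union of the $\Rel_F$, it is amenable.

Now let $\beta\leqslant n-1$, and put $U_H=U\cap H$. By equation (\ref{orbit}), the set $U\backslash(Z\times Ue)$ has positive measure. Reducing a factor by a nonzero projection does not affect injectivity, so we may replace $\Rel$ by its restriction $\Rel'$ to this set.

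The map $U_Hz\mapsto U(z,e)$ identifies this set with $U_H\backslash Z$, and its measure with a multiple of the image of $\lambda$. The $\Rel'$-class of $U_Hz$ is $\{U_Hhz:h\in H\}$. The group $H$ contains no nontrivial central element of $G$, so it acts freely on $Z$ by Lemma \ref{stab}. Hence $U_Hh\mapsto U_Hhz$ is a bijection from $U_H\backslash H$ onto the class of $U_Hz$.

We claim that $\Rel'$ is amenable if, and only if, $H$ is amenable. Suppose that $(p^i_y)$ satisfies condition (\ref{reiter}). Define $\xi^i_z\in\Prob(U_H\backslash H)$ by $\xi^i_z(U_Hh)=p^i_{U_Hz}(U_Hhz)$. Then (\ref{reiter}) says that, for every $h_0\in H$ and almost every $z$,
$$\norm{\xi^i_{h_0z}(\,\cdot\,h_0^{-1})-\xi^i_z}_1\longrightarrow0.$$
Put $\xi^i=\int\xi^i_z\,d\lambda(z)$. As $\lambda$ is an $H$-invariant probability measure, we get $\norm{\xi^i(\,\cdot\,h_0^{-1})-\xi^i}_1\to0$ for every $h_0\in H$. Since $U_H$ is compact and open, the $\xi^i$ are asymptotically invariant probability densities on $H$. So $H$ is amenable.

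Conversely, if $H$ is amenable, averaging a Reiter sequence over $U_H$ on both sides gives asymptotically invariant measures $\xi^i\in\Prob(U_H\backslash H)$ which are right $U_H$-invariant. Then $p^i_{U_Hz}(U_Hhz)=\xi^i(U_Hh)$ is well defined and satisfies (\ref{reiter}). This proves the claim.

Suppose that $\beta=n-1$. At a good place, $H\cap G_\pp=k_\pp^{n-1}\rtimes k_\pp^*$. At any other place outside $S$, we have $\beta>n-s_\pp$, so $e_\pp=1$ and $H\cap G_\pp$ is trivial. Thus $H$ is solvable, hence amenable. If $\beta\leqslant n-2$, then $H$ contains the closed subgroup $\GL_{n-\beta}(k_\pp)$ for every good $\pp$, so it is not amenable.
\end{proof}

For $\beta>n$, the factors are of type $\I_\infty$ by Theorem \ref{low}, hence injective. This completes the proof of statements (1)--(6).

\end{document}
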